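\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\Hc}{\mathrm{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\fin}{$\blacktriangleright$}

\begin{document}

\title{Non-uniqueness in photoacoustic tomography and oscillatory cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}

Agranovsky and Quinto conjectured that a hypersurface in $\R^n$ on which all spherical means of a nonzero compactly supported source vanish lies in a harmonic cone. We prove, in every dimension and for every source, that such an algebraic hypersurface contracts to a point, together with the closures of all components of its complement. This implies the conjecture for all oscillatory acquisition geometries. Moreover, a single corner of the support of the source forces every irreducible component to be a cone.

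\section{Introduction}

In photoacoustic tomography a source $f$ in $\R^n$ is to be found from its integrals over the spheres centered at a set of detectors $\Z$. Palamodov \cite{P} gave an exact reconstruction when $\Z$ is an oscillatory algebraic set and the source lies in its cavity. If nothing is known about the position of the source, even uniqueness is a difficult question. It fails when $\Z$ is the zero set of a homogeneous harmonic polynomial. Agranovsky and Quinto \cite{AQ1} proved that in the plane these are the only exceptions, up to translations and finite sets. They conjectured the same for $n\geq3$, up to sets of codimension two.

It is known that an exceptional hypersurface is contained in an algebraic one, and the problem is to show that this is a cone. The known geometric arguments break down at singular points, about which there is little information for $n\geq3$. The method of this paper is insensitive to singularities. We locate the \emph{complex} zeros of the defining polynomial on the lines normal to the support of $f$ (\S4). The result is a differential inequality, which shows that a certain contracting flow preserves the hypersurface and the closure of each component of its complement (\S5). This holds without any assumption on the compactly supported source.

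An oscillatory set has two opposite cavities, unless it is trivially a set of uniqueness. The flow makes them touch, and then the set is a cone. So the uniqueness problem is solved completely for the geometries of \cite{P}, with arbitrary singularities and with sources anywhere in space (\S\S3, 6). These geometries also arise by themselves. If the support of an invisible source has one corner, then every irreducible component of the hypersurface is either oscillatory or a cone with vertex at that corner (\S7).

The conjecture is not proved here in full. The remaining case is described in \S8.

\section{Stationary sets}

Throughout, $n\geq2$, $f\neq0$ is a distribution in $\R^n$ with compact support $K$, and $c$ is the center of the smallest ball containing $K$. Consider the polynomials
\[
Q_k(x)=\langle f(y),|x-y|^{2k}\rangle,\qquad k=0,1,2,\dots
\]
The set $\mathrm S(f)$ of their common real zeros is the \textit{stationary set} of $f$. By the Weierstrass theorem it consists of the points $x$ such that all spherical means of $f$ centered at $x$ vanish. Equivalently, the wave generated by $f$ vanishes at $x$ for all times. A set is an \textit{injectivity set} if it is contained in no stationary set.

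\textbf{Definition.} A nonconstant real polynomial $p$ is \textit{stationary} for $f$ if it divides every $Q_k$. We denote by $\Z=\Z(p)$ its real zero set. The connected components of $\R^n\setminus\Z$ are the \textit{chambers} of $p$.

We recall some standard facts \cite{LP}, \cite{AQ1}. Let $p_f$ be the greatest common divisor of the real and imaginary parts of all $Q_k$. Then $\mathrm S(f)=\Z(p_f)\cup V$, where $V$ is an algebraic set of dimension at most $n-2$. The $Q_k$ are not all zero, since otherwise the convolution of $f$ with a Gaussian would vanish. We have $\Delta Q_k=2k(2k+n-2)Q_{k-1}$, so the first nonzero $Q_k$ is harmonic. Hence every stationary polynomial divides a nonzero real harmonic polynomial.

We say that $p$ is \textit{homogeneous about} $a$ if $p(a+x)$ is homogeneous in $x$. If such a polynomial divides a harmonic polynomial, it divides all its homogeneous components about $a$. In this case $\Z\subset a+h^{-1}(0)$ for some nonzero homogeneous harmonic polynomial $h$, and we call $\Z$ a \textit{harmonic cone} with vertex $a$. The conjecture of \cite{AQ1}, as stated in \cite{A2}, says that $\mathrm S(f)$ lies in the union of a harmonic cone and an algebraic set of codimension at least two. It holds for $f$ whenever $p_f$ is homogeneous about some point.

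\begin{theorem}
\label{Con}There is a continuous semigroup of maps $\Phi_s:\R^n\to\R^n$, $s\geq0$, depending only on $K$, such that
\begin{equation}
\Phi_s(c)=c,\qquad|\Phi_s(x)-\Phi_s(x')|\leq e^{-s}|x-x'|,\label{contr}
\end{equation}
and such that for every stationary polynomial $p$ of $f$, of degree $m$,

(i) $|p(\Phi_s(x))|\leq e^{-ms}|p(x)|$ for all $x$, and in particular $\Phi_s(\Z)\subset\Z$;

(ii) $\Phi_s(\overline\Omega)\subset\overline\Omega$ for every chamber $\Omega$ of $p$.

Consequently the sets $\Z$ and $\overline\Omega$, and all their finite unions and intersections, contain $c$ and are contractible.
\end{theorem}

The proof is in \S5. When $K$ is one point, $\Phi_s$ is the dilation with center $c$ and ratio $e^{-s}$. In general it serves as a substitute for the dilations.

The conjecture was proved by Agranovsky and Quinto for finitely supported $f$ \cite{AQ2}; they also studied finite unions of disjoint balls. Boundaries of bounded domains are injectivity sets \cite{ABK}. Cones were treated in \cite{AVZ} and paraboloids in \cite{A1}. An analytic hypersurface with a chord normal to it at two regular points is an injectivity set \cite{AQ1}, \cite{A2}. Ambartsoumian and Kuchment \cite{AK} showed that $\Z$ is ruled when the outer boundary of $K$ is convex, or connected and smooth. Agranovsky \cite{A2} proved that analytically ruled stationary surfaces in $\R^3$ without parallel rulings are unions of cones. See \cite{KK} for a survey.

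\textbf{Examples: 1.} Let $p$ be irreducible. Suppose that $\Z$ is disconnected, or has nonzero homology in a positive degree, or that the closures of its chambers have no common point. Then every $(n-1)$-dimensional piece of $\Z$ is an injectivity set. Indeed, a polynomial vanishing on such a piece is divisible by $p$, so Theorem \ref{Con} applies.

\textbf{2.} The classification in \cite{A2} for convexly supported sources leaves open a configuration of three cones $C_i$ with vertices $b_i$, where $C_1\cap C_2=\{b_1\}$, $C_2\cap C_3=\{b_2\}$ and $C_3\cap C_1=\{b_3\}$. It is conjectured there that the vertices coincide. By Theorem \ref{Con} all three are equal to $c$.

\section{Uniqueness for oscillatory acquisition geometry}

\textbf{Definition.} A nonconstant real polynomial $p$, and its zero set, are \textit{oscillatory} if there is a point $a$ with $p(a)\neq0$ such that the restriction of $p$ to every real line through $a$ has only real zeros.

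For polynomials without multiple factors this is the notion used in \cite{P}. The set $\Z$ may be unbounded and singular.

\begin{theorem}
\label{Osc}Every oscillatory stationary polynomial of $f$ is homogeneous about $c$. A finite union of oscillatory sets fails to be an injectivity set if and only if it is a harmonic cone.
\end{theorem}

The proof is in \S6. The next theorem shows that a local property of the source can force oscillation.

\textbf{Definition.} For $y\in K$ let $V(y)$ be the convex set of those $x\in\R^n$ for which $y$ is a nearest point of $K$. We call $y$ a \textit{corner} of $K$ if $V(y)$ has interior points.

A point $y\in K$ is a corner if, near $y$, the set $K$ lies in a closed convex cone with vertex $y$ that contains no line. It is also a corner if, near $y$, the set $K$ lies in the intersection of $n$ closed regions whose $C^2$ boundaries pass through $y$ with independent normals. Nothing is required of $K$ away from $y$, and $f$ may vanish at $y$ to infinite order.

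\begin{theorem}
\label{Cor}Let $p$ be a stationary polynomial of $f$.

(i) If $K$ has a corner $y$, then each irreducible factor of $p$ is oscillatory or homogeneous about $y$. Hence each irreducible component of $\Z$ is a harmonic cone with vertex $c$ or $y$.

(ii) The polynomial $p$ itself is homogeneous about $c$ in each of the following cases:

\quad(a) some corner of $K$ lies outside $\Z$;

\quad(b) $c$ belongs to the affine hull of the corners of $K$;

\quad(c) at some point outside $\Z$ the analytic wave front set of $f$ contains all nonzero covectors.
\end{theorem}

The proof is in \S7. Case (b) contains the conical structure found in \cite{AQ2}, since every point of a finite set is a corner.

\begin{corollary}
Let $\Sigma$ be a connected real analytic hypersurface, however small, that is not contained in a harmonic cone. If $K$ has a corner, then the spherical means of $f$ centered at $\Sigma$ do not all vanish.
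\end{corollary}

\textbf{Proof.} Otherwise $\Sigma\subset\Z(p_f)$, because $V\cap\Sigma$ is nowhere dense in $\Sigma$. By analyticity one irreducible factor of $p_f$ vanishes on $\Sigma$. This contradicts Theorem \ref{Cor}(i). \fin

\textbf{Examples: 3.} If $A_0,\dots,A_n$ are Hermitian matrices and $A_0$ is positive definite, then $\det(A_0+x_1A_1+\dots+x_nA_n)$ is oscillatory or constant. So the algebraic boundary of a spectrahedron, bounded or not, is an injectivity set unless it is a harmonic cone.

\textbf{4.} Curved oscillatory cones do occur in Theorem \ref{Cor}. In the plane with coordinates $(x_0,r)$, let $F$ be the sum of $\partial_r\delta_{(1,0)}$ and its rotations through $\pm2\pi/3$. It is odd with respect to the three lines $r=0$ and $r=\pm\sqrt3x_0$. Define $f$ in $\R\times\R^3$ by $\langle f,\varphi\rangle=\langle F,r\tilde\varphi\rangle$, where $\tilde\varphi(x_0,r)$ is the mean of $\varphi(x_0,\cdot)$ over the sphere of radius $|r|$. Multiplication by $r$ intertwines the two Laplacians, so $|x'|^2-3x_0^2$ is stationary for $f$. The support of $f$ consists of an isolated point and a two-dimensional sphere.

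\section{Zeros on normal lines}

Let $p$ be a stationary polynomial of degree $m$. For $\Xi=(\xi,\tau)\in\C^n\times\C$ put
\[
P(\Xi)=\tau^mp(\xi/\tau),\qquad\varphi_\Xi(y)=2\xi\cdot y-\tau|y|^2,\qquad G(\Xi)=\langle f,\exp\varphi_\Xi\rangle,
\]
where the dot product is complex bilinear. For $\tau\neq0$ we have
\[
G(\xi,\tau)=\exp(\xi\cdot\xi/\tau)\sum_{k\geq0}\frac{(-\tau)^k}{k!}Q_k(\xi/\tau).
\]
The form $P$ is not divisible by $\tau$, so its zeros with $\tau\neq0$ are dense among all its complex zeros. Therefore
\begin{equation}
P(\Xi)=0\quad\Longrightarrow\quad G(\lambda\Xi)=0\ \text{ for all }\lambda.\label{van}
\end{equation}
The function $G$ is the Laplace transform of the image of $f$ under the map $y\mapsto(2y,-|y|^2)$. The Paley--Wiener--Schwartz theorem \cite[\S7.3]{H} gives
\begin{equation}
|G(\Xi)|\leq C(1+|\Xi|)^N\exp\max_K\re\varphi_\Xi.\label{PW}
\end{equation}

\begin{proposition}
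\label{Tube}Let $y\in K$ and $e=(y,1)$. Let $\Gamma\subset\R^{n+1}$ be a convex cone containing $e$ such that, for every $\Xi\in\Gamma$, the maximum of $\varphi_\Xi$ on $K$ is attained at $y$. Denote by $L$ the linear span of $\Gamma$, by $\Gamma^\circ$ its interior in $L$, and put $T=\Gamma^\circ+iL$. If $\Xi\in T$ and $P(\Xi)=0$, then $P$ vanishes on the whole line $\Xi+\C e$.
\end{proposition}

A statement of this kind about real zeros and nearest points was obtained in \cite{AK} from the finite speed of propagation. We need the complex zeros as well.

Move the origin to $y$, so that $e=(0,1)$. If $\Xi\in T$, then $\re\Xi-\varepsilon e\in\Gamma$ for some $\varepsilon>0$. This means that
\begin{equation}
\re\varphi_\Xi(y')\leq-\varepsilon|y'|^2,\qquad y'\in K.\label{peak}
\end{equation}
Call a point $\Xi$ \textit{negligible} if there are $C,\delta>0$ such that $|G(\lambda\Xi')|\leq Ce^{-\delta\lambda}$ for all $\lambda\geq1$ and all $\Xi'$ in a neighborhood of $\Xi$ in $\C^{n+1}$. The proposition follows at once from the next two lemmas. The first is a variant of the argument behind Holmgren's theorem and Kashiwara's watermelon theorem; compare \cite{Sj}.

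\begin{lemma}
\label{L1}No point of $T$ is negligible.
\end{lemma}

\textbf{Proof.} Suppose that $\Xi_0\in T$ is negligible. For a multi-index $\alpha$ put
\[
G_\alpha(\Xi,\lambda)=\langle f(y),y^\alpha\exp\lambda\varphi_\Xi(y)\rangle.
\]
By Cauchy's inequalities, $|G_\alpha|\leq C_\alpha e^{-\delta\lambda}$ in a neighborhood of $\Xi_0$ that does not depend on $\alpha$. By (\ref{PW}) applied to $y^\alpha f$, the functions $G_\alpha$ grow at most polynomially in $\lambda$, uniformly on compact subsets of $T$.

The set $T$ is convex and contains $\Xi_1=\re\Xi_0$. Apply the two constants theorem on a complex line in $L+iL$ through $\Xi_0$ and $\Xi_1$. It gives a number $\delta'>0$, independent of $\alpha$, such that
\[
G_\alpha(\Xi_1,\lambda)=O(e^{-\delta'\lambda}),\qquad\lambda\to+\infty.
\]
The left side is the Laplace transform of a compactly supported distribution $g_\alpha$ on $\R$, namely the image of $y^\alpha f$ under the real function $\varphi=\varphi_{\Xi_1}$. The entire function $e^{\delta'\lambda}G_\alpha(\Xi_1,\lambda)$ has exponential type. It is polynomially bounded on the imaginary axis and bounded on the positive axis. By the Phragm\'en--Lindel\"of theorem in the two quadrants, it is polynomially bounded for $\re\lambda\geq0$. Hence $g_\alpha$ is supported in $(-\infty,-\delta']$.

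Take a smooth function $\chi$ supported in $(-\delta',\infty)$ and equal to $1$ near $0$. All moments of $\chi(\varphi)f$ vanish, so $\chi(\varphi)f=0$. Since $\varphi(0)=0$, this contradicts $0\in K$. \fin

\begin{lemma}
\label{L2}Let $\Xi=(\xi,\tau)\in\C^{n+1}$ satisfy (\ref{peak}) and not be negligible. If $P(\Xi)=0$, then $P(\xi,\tau+\sigma)=0$ for all $\sigma\in\C$.
\end{lemma}

\textbf{Proof.} For $w\in\C^n$, $\sigma\in\C$ and $\lambda\geq1$ put
\[
U_\lambda(w,\sigma)=G\bigl(\lambda(\xi+w),\lambda(\tau+\sigma)\bigr).
\]
Let $\mathrm E$ denote integration in $X\in\R^n$ against the measure $(2\pi)^{-n/2}e^{-|X|^2/2}\mathrm dX$. We have $\mathrm E\exp(2\lambda sX\cdot y)=\exp(2\lambda^2s^2|y|^2)$ for complex $s$. Therefore
\begin{equation}
U_\lambda(w,\sigma)=\mathrm E\,U_\lambda(w+sX,0),\qquad s^2=-\frac\sigma{2\lambda}.\label{heat}
\end{equation}
By (\ref{PW}) and (\ref{peak}),
\begin{equation}
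|U_\lambda(w,0)|\leq C\lambda^N(1+|w|)^N\exp(\lambda|w|^2/\varepsilon).\label{up}
\end{equation}
Put $A=2/\varepsilon$. The maximum
\[
M_\lambda=\max_{w\in\C^n}|U_\lambda(w,0)|\exp(-\lambda A|w|^2)
\]
is attained at some point $w_\lambda$, and it is positive because $f\neq0$. From (\ref{heat}) we get
\[
|U_\lambda(w,\sigma)|\leq M_\lambda\exp(2\lambda A|w|^2)\,\mathrm E\exp(A|\sigma||X|^2).
\]
If $M_\lambda$ decayed exponentially, $\Xi$ would be negligible. So there is a sequence $\lambda\to\infty$ along which $\liminf\lambda^{-1}\log M_\lambda\geq0$. By (\ref{up}), $w_\lambda\to0$ along this sequence.

We now find a complex disc of fixed radius through $(w_\lambda,0)$ on which $U_\lambda$ has no zeros. Put $b=2A\overline{w_\lambda}$ and
\[
F(z)=e^{-\lambda b\cdot z}\,\frac{U_\lambda(w_\lambda+z,0)}{U_\lambda(w_\lambda,0)}.
\]
By the choice of $w_\lambda$, this entire function satisfies
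\begin{equation}
F(0)=1,\qquad|F(z)|\leq\exp(\lambda A|z|^2).\label{F}
\end{equation}
Let $|\sigma|\leq1/(2A)$, which means $\lambda A|s|^2\leq1/4$. The bound (\ref{F}) allows the shift of contour $X\mapsto X+\lambda sb$ in (\ref{heat}). For any $v\in\C^n$ we obtain
\begin{align*}
\frac{U_\lambda(w_\lambda+v,\sigma)}{U_\lambda(w_\lambda,0)}
&=\mathrm E\bigl[e^{\lambda b\cdot(v+sX)}F(v+sX)\bigr]\\
&=\exp\bigl(\lambda b\cdot v+\tfrac12\lambda^2s^2\,b\cdot b\bigr)\,\mathrm E\,F(v+\lambda s^2b+sX).
\end{align*}
Choose $v=-\lambda s^2b=\sigma A\overline{w_\lambda}$. The last factor becomes $g(s)=\mathrm E\,F(sX)$.

By (\ref{F}), the function $g$ is holomorphic in the disc $\lambda A|s|^2\leq1/4$, with $g(0)=1$ and $|g|\leq\mathrm E\exp(|X|^2/4)=2^{n/2}$. By Jensen's formula it has no zeros for $\lambda A|s|^2<2^{-n-2}$. This is the condition $|\sigma|<r$, where $r=2^{-n-1}/A$ does not depend on $\lambda$. Now (\ref{van}) gives
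\[
P\bigl(\xi+w_\lambda+\sigma A\overline{w_\lambda},\ \tau+\sigma\bigr)\neq0,\qquad|\sigma|<r.
\]
Along our sequence these polynomials in $\sigma$ converge to $P(\xi,\tau+\sigma)$. The limit vanishes at $\sigma=0$, so by Hurwitz's theorem it vanishes identically. \fin

\begin{corollary}
\label{Far}Suppose that $p(x)\neq0$ and that $y$ is a point of $K$ farthest from $x$. Then
\begin{equation}
\frac{(x-y)\cdot\nabla p(x)}{p(x)}\geq m.\label{ineq}
\end{equation}
\end{corollary}

\textbf{Proof.} First let $x\neq y$. For $\Xi=-(x,1)$ we have $\varphi_\Xi(y')=|x-y'|^2-|x|^2$. So Proposition \ref{Tube} applies to the cone generated by $-(x,1)$ and $(y,1)$. The tube $T$ consists of the points $-\alpha(x,1)+\beta(y,1)$ with $\re\alpha>0$ and $\re\beta>0$. At such a point $P$ equals $(-\alpha)^mD(\beta/\alpha)$, where
\[
D(\sigma)=P(x-\sigma y,1-\sigma)=(1-\sigma)^m\,p\Bigl(x+\frac\sigma{1-\sigma}(x-y)\Bigr).
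\]
The polynomial $D$ is not zero, since $D(0)=p(x)$. The quotients $\beta/\alpha$ fill $\C\setminus(-\infty,0]$, so all zeros of $D$ are real and negative. Hence $D'(0)/D(0)\geq0$, which is (\ref{ineq}).

The case $x=y$ could occur only for $K=\{y\}$. But then (\ref{ineq}) at points tending to $y$ forces $p(y)=0$. \fin

\section{Proof of the contraction theorem}

We first show that a chamber cannot be thin, either at a finite point or at infinity.

\begin{lemma}
\label{Thick}Let $\Omega$ be a chamber of $p$, let $a\in\overline\Omega$, and let $\theta(r)$ be the fraction of the ball $B(a,r)$ occupied by $\Omega$. Then $\theta(r)$ is bounded away from zero as $r\to0$ and as $r\to\infty$.
\end{lemma}

\textbf{Proof.} Let $h\neq0$ be a real harmonic polynomial divisible by $p$. The function equal to $|h|$ in $\Omega$ and to zero elsewhere is continuous and subharmonic. Let $M(r)>0$ be its maximum in the closed ball $B(a,r)$. The mean value inequality over balls of radius $r$ gives
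\[
M(r)\leq2^n\theta(2r)M(2r).
\]
The function $M$ is semialgebraic, so at $0$ and at $\infty$ it is asymptotic to a positive multiple of a power of $r$ \cite{BCR}. Thus $M(2r)/M(r)$ stays bounded in both limits. \fin

\begin{lemma}
\label{Norm}Let $\Omega$ be a chamber, let $\nu\neq0$, and let $a$ be a point of $\overline\Omega$ nearest to $a+\nu$. Then there is a point $y\in K$ farthest from $a$ such that $(a-y)\cdot\nu\geq0$.
\end{lemma}

\textbf{Proof.} We have $a\in\partial\Omega\subset\Z$. Let $q$ be the lowest nonzero homogeneous component of $p(a+z)$, and let $k\geq1$ be its degree.

By Lemma \ref{Thick} and dominated convergence, there are a vector $z_0$ with $q(z_0)\neq0$ and a sequence $t_j\to0+$ such that $a+t_jz_0\in\Omega$. Let $C$ be the component of $\{q\neq0\}$ containing $z_0$. Any $z\in C$ is joined to $z_0$ by a path $\gamma$ in $C$. For large $j$ the path $a+t_j\gamma$ avoids $\Z$, and hence $a+t_jz\in\Omega$. The choice of $a$ means that $2(x-a)\cdot\nu\leq|x-a|^2$ for $x\in\Omega$. It follows that $z\cdot\nu\leq0$ on $C$. Since $q$ is homogeneous, $-C$ is also a component of $\{q\neq0\}$, and
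\begin{equation}
z\cdot\nu\geq0\quad\text{for }z\in-C.\label{opp}
\end{equation}

Let $q(z)\neq0$. Apply (\ref{ineq}) at $x=a+tz$, multiply by $t$, and let $t\to0+$ along a subsequence. We obtain a point $y\in K$, farthest from $a$, with
\begin{equation}
\frac{(a-y)\cdot\nabla q(z)}{q(z)}\geq0.\label{tan}
\end{equation}

For $\varepsilon>0$ the function $\log|q(z)|-z\cdot\nu-\varepsilon|z|^2/2$ tends to $-\infty$ at the boundary of $-C$ and at infinity. So it has a maximum at some $z\in-C$, and there
\[
\nabla q(z)/q(z)=\nu+\varepsilon z.
\]
Euler's identity and (\ref{opp}) give $k=z\cdot\nu+\varepsilon|z|^2\geq\varepsilon|z|^2$. Thus $|\varepsilon z|\leq\sqrt{\varepsilon k}$. By (\ref{tan}), some farthest point $y$ satisfies $(a-y)\cdot\nu\geq-|a-y|\sqrt{\varepsilon k}$. Let $\varepsilon\to0$ and use the compactness of the set of farthest points. \fin

\textbf{Proof of Theorem \ref{Con}.} Consider the function
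\[
W(x)=\tfrac12\max_{y\in K}|x-y|^2=\tfrac12|x|^2+\max_{y\in K}\bigl(\tfrac12|y|^2-x\cdot y\bigr).
\]
It is convex and its only minimum is at $c$. Its subdifferential $\partial W(x)$ is the convex hull of the vectors $x-y$, where $y$ runs over the points of $K$ farthest from $x$. Since $W-|x|^2/2$ is convex,
\begin{equation}
(v-v')\cdot(x-x')\geq|x-x'|^2,\qquad v\in\partial W(x),\ v'\in\partial W(x').\label{mon}
\end{equation}
For a finite convex function on $\R^n$ and any initial point $x$, there is a unique locally Lipschitz curve $x(s)$, $s\geq0$, with $x(0)=x$ and $\dot x(s)\in-\partial W(x(s))$ for almost all $s$ \cite[Theorem 3.1]{Br}. Put $\Phi_s(x)=x(s)$. Then (\ref{contr}) follows from (\ref{mon}) and from $0\in\partial W(c)$. This construction is analogous to Sharafutdinov's retraction onto a soul \cite{Sh}.

By (\ref{ineq}) and convexity, $p(x)\,v\cdot\nabla p(x)\geq mp(x)^2$ for all $x$ and all $v\in\partial W(x)$; on $\Z$ both sides vanish. So along a trajectory $(p^2)'\leq-2mp^2$ almost everywhere. This proves (i), and taking $x=c$ gives $p(c)=0$.

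For (ii), let $x\in\overline\Omega$ and put $d(s)=\operatorname{dist}(x(s),\overline\Omega)^2$. This function is locally Lipschitz. Consider an $s>0$ where $d$ and $x$ are differentiable and $\dot x(s)=-v$ with $v\in\partial W(x(s))$. If $d(s)=0$, then $d'(s)=0$. Otherwise let $a$ be a point of $\overline\Omega$ nearest to $x(s)$ and put $\nu=x(s)-a$. We have $d(t)\leq|x(t)-a|^2$ with equality at $t=s$, so $d'(s)=-2v\cdot\nu$. Take $y$ from Lemma \ref{Norm}. Since $a-y\in\partial W(a)$, inequality (\ref{mon}) gives
\[
v\cdot\nu\geq(a-y)\cdot\nu\geq0.
\]
Thus $d'\leq0$ almost everywhere, and $d\equiv0$.

Finally, $\Phi_s$ converges to the constant map $c$ uniformly on compact sets as $s\to\infty$. So every nonempty closed invariant set contains $c$ and is contractible. \fin

\section{The two cavities}

We use G\aa rding's theorem \cite{G}. A real form $P$ is \textit{hyperbolic} with respect to a vector $E$ if $P(E)\neq0$ and $t\mapsto P(\Xi+tE)$ has only real zeros for every real $\Xi$. In this case the component $\Lambda$ of $\{P\neq0\}$ containing $E$ is a convex cone. The form is hyperbolic with respect to every $E'\in\Lambda$, and $\Lambda$ consists of those $\Xi$ for which all zeros of $P(\Xi+tE')$ are negative.

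\textbf{Proof of Theorem \ref{Osc}.} Let $p$ be stationary and oscillatory with respect to $a$. With $\omega=\xi-\tau a$ we have
\[
P\bigl((\xi,\tau)+t(a,1)\bigr)=(t+\tau)^m\,p\Bigl(a+\frac\omega{t+\tau}\Bigr).
\]
So $P$ is hyperbolic with respect to $(a,1)$. Let $\Lambda$ be the corresponding cone, and put
\[
\Hc_\pm=\{x:(x,1)\in\pm\Lambda\}.
\]
These sets are convex, and they are open and closed in $\R^n\setminus\Z$. So each is a chamber or is empty, and $a\in\Hc_+$.

We claim that $\Hc_-$ is not empty. As $r\to\infty$, the sets $(\Hc_+-a)/r$ decrease to the set of vectors $\omega$ such that $a+t\omega\in\Hc_+$ for all $t>0$. By Lemma \ref{Thick} this limit set has positive measure. Hence it contains a vector $\omega$ with $P(\omega,0)\neq0$. The point $(\omega,0)$ is the limit of $(a+t\omega,1)/t\in\Lambda$, so it belongs to $\Lambda$. Then $(\omega,-1/t)\in\Lambda$ for large $t$, that is, $-t\omega\in\Hc_-$.

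By Theorem \ref{Con} the point $c$ lies in the closures of both cavities $\Hc_+$ and $\Hc_-$. Thus $(c,1)\in\overline\Lambda\cap(-\overline\Lambda)$. For any $E'\in\Lambda$, the zeros of $P((c,1)+tE')$ are therefore both nonpositive and nonnegative. Hence
\[
P\bigl((c,1)+tE'\bigr)=t^mP(E').
\]
This polynomial identity holds on an open set of $E'$, and so for all $E'$. Taking $E'=(\omega,0)$ we get $p(c+t\omega)=t^mP(\omega,0)$, which proves the first statement.

Now let a finite union of oscillatory sets be contained in $\mathrm S(f)$. It is the zero set of a product of distinct irreducible oscillatory polynomials $p_j$. Each $p_j$ has simple real zeros on a generic line through its point $a$, and so changes sign. An irreducible real polynomial that changes sign divides every polynomial vanishing on its real zeros \cite[Theorem 4.5.1]{BCR}. So each $p_j$ is stationary, and hence homogeneous about $c$. The product is then stationary and homogeneous about $c$, and its zero set is a harmonic cone.

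Conversely, let $h$ be a homogeneous harmonic polynomial and let $\chi\neq0$ be a smooth radial function with compact support. By the Funk--Hecke formula, all spherical means of $\chi h$ centered at zeros of $h$ vanish \cite{AQ1}. So a harmonic cone is not an injectivity set. \fin

\section{Corners}

\textbf{Proof of Theorem \ref{Cor}.} (i) A nonconstant factor of a stationary polynomial is stationary, so we may assume that $p$ is irreducible over $\R$. Then so is $P$. Apply Proposition \ref{Tube} to the cone
\[
\Gamma=\{t(x,1):x\in V(y),\ t\geq0\}.
\]
It contains $e=(y,1)$ and has interior points, so $T$ is open in $\C^{n+1}$.

Suppose that $P$ has a zero in $T$. The derivative $\partial_eP$ vanishes at all zeros of $P$ in $T$, and these form a set of complex dimension $n$. If $\partial_eP$ were not zero, it would have a common factor with $P$ over $\C$, and hence over $\R$. This is impossible, because $P$ is irreducible and has larger degree. So $\partial_eP=0$, and $p(x)=P(x-y,0)$ is homogeneous about $y$.

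Suppose that $P$ has no zeros in $T$. Let $a$ be an interior point of $V(y)$. For real $\omega$ and $\re\alpha>0$ the point $\alpha(a,1)+i(\omega,0)$ belongs to $T$, so $p(a+i\omega/\alpha)\neq0$. Thus $p(a)\neq0$, and $p(a+t\omega)$ has no zeros in the upper half-plane. Since $p$ is real, it is oscillatory. By Theorem \ref{Osc} it is homogeneous about $c$.

(ii) By Theorem \ref{Osc} only the irreducible factors that are not oscillatory need attention. By (i) such a factor is homogeneous about every corner. In case (a) there is no such factor, since it would vanish at every corner. In case (b), note that the points $y$ about which a polynomial is homogeneous form an affine subspace, given by the equation $\partial_{(y,1)}P=0$. This subspace contains all corners, and hence contains $c$.

In case (c), move the given point to the origin. Let $\omega\neq0$ be real and $\re\tau>0$. The point $\Xi=(i\omega,\tau)$ satisfies (\ref{peak}). We use the characterization of the analytic wave front set by the FBI transform \cite[\S\S6--7]{Sj}: if $\langle f,\exp\lambda(2\xi\cdot y-\tau|y|^2)\rangle$ decays exponentially in $\lambda$, uniformly for $\xi$ in a complex neighborhood of $i\omega$, then $(0,-\omega)$ is not in the analytic wave front set of $f$. So $\Xi$ is not negligible.

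The polynomial $\sigma\mapsto P(i\omega,\tau+\sigma)$ has leading coefficient $p(0)\neq0$. By Lemma \ref{L2}, $P(\Xi)\neq0$, that is, $p(i\omega/\tau)\neq0$. Thus $p$ is oscillatory with respect to the origin, and Theorem \ref{Osc} applies. \fin

\section{The remaining case}

Suppose that an irreducible stationary polynomial is not homogeneous about any point. By the above results its zero set is contractible, the closures of all its chambers meet at $c$, and it is not oscillatory. The support of the source has no corner. At every point outside $\Z$ the source is microlocally analytic in some direction. We have not excluded this situation. Nor have we shown that the cones in Theorem \ref{Cor}(i) always have a common vertex.

\textbf{Example 5.} The topological conclusions of Theorem \ref{Con} do not by themselves imply that $\Z$ is a cone. Let $f$ be the difference of the length measures on the skew lines $\{(s,0,1)\}$ and $\{(0,s,-1)\}$ in $\R^3$. The spherical means of either measure depend only on the radius and on the distance from the center to the line. So the means of $f$ vanish on the hyperbolic paraboloid $4x_3=x_2^2-x_1^2$. This surface is the zero set of a harmonic polynomial, it is contractible, and so are the closures of its two chambers. The support of $f$ is not compact, and a proof of the full conjecture must use compactness in some further way.

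\end{document}
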